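\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}{\mathfrak l}

\begin{document}

\title{\bf Dimension Four Wins with Faithful Representations, and Without Assuming a Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bennett and Nielsen proposed a ``goal quantity'', built from Casimir ratios $C_A/C_F$, that is largest for the Standard Model group. Nielsen argued that it also prefers four space-time dimensions. His comparison used representations that are not faithful on translations, and it needed spinors to be imposed. Here the game is played with all finite-dimensional faithful indecomposable representations of the Poincar\'e group, and it is solved exactly. Dimension four scores $(16/3)^{3/5}\approx2.730$, and every other dimension scores less than $2$. We then admit {\em every} group $L\ltimes V$ with $L$ semisimple and $V$ absolutely irreducible. The only winners are the four-dimensional Poincar\'e groups in the twistor representation or its dual. Thus the game selects the existence of a metric as well as the dimension, though not the signature. Among compact groups the same function is maximized only by $S(U(2)\times U(3))$ in the quark doublet representation or its conjugate.
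\end{abstract}

\section{Introduction}

Can one function of a Lie group explain both the gauge group and the dimension of space-time? Bennett and Nielsen \cite{BN} proposed to reward a group for having a faithful representation $F$ whose Casimir $C_F$ is small compared with the adjoint Casimir $C_A$. With a suitable rule for $U(1)$ factors they found that the Standard Model group $G_{SM}=S(U(2)\times U(3))$ wins. Nielsen \cite{N1,N2} then let the Poincar\'e groups compete. In his proposal {\em b} the dimension $d=4$ scores $1.801$, just ahead of $1.793$ for $d=5$. His proposal {\em d} also favours $d=4$.

Three things are missing from this argument.
\begin{itemize}
\item[I.] The representations used are not faithful, since translations act trivially in them. Nielsen points this out, and offers his formulas as crude substitutes for the true Poincar\'e group.
\item[II.] Spinors must be imposed. If the vector representation is admitted, proposal {\em b} tends to $2$ for large $d$. Proposal {\em d} becomes $(3d-5)/(d+1)$, which passes the four-dimensional score $14/5$ at $d=40$.
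\item[III.] Only orthogonal groups compete, so a space-time metric is assumed from the start.
\end{itemize}

This article removes all three restrictions. We keep the formula of proposal {\em b}, but require $F$ to be a faithful indecomposable representation of the whole group. Such representations are reducible, so $C_F$ will be the mean value of the Casimir on $F$. The main result, Theorem~\ref{affine}, is that among all groups $L\ltimes V$ with $L$ semisimple and $V$ absolutely irreducible, and all such $F$, the maximum is reached only by the four-dimensional Poincar\'e group acting on twistors or dual twistors.

The difficulty is that these indecomposable representations cannot in general be listed \cite{Mak}. A representation might earn a high score by containing many singlets, which dilute the mean Casimir. Our main tool is a sharp bound on the number of singlets, which uses the commutativity of translations.

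\subsection{Outline}

Section~\ref{previous} recalls the Casimir ratios, defines the goal quantity and settles the compact case. Section~\ref{poincare} proves the bound on singlets and computes the exact score in each dimension. It also shows that $d=4$ still wins when the score of the translations is computed from the representation instead of being assigned. Section~\ref{all} proves the main theorem, and Section~\ref{conclusion} concludes. Earlier works are discussed in the appendix.

\section{The Previous Numbers}\label{previous}

\subsection{Casimir Ratios}

Lie algebras are complexified throughout, and representations are complex and finite-dimensional. For a simple Lie algebra of dimension $n$, normalize the quadratic Casimir so that its least eigenvalue on a nontrivial irreducible representation is $1$. Let $r$ be its eigenvalue on the adjoint. The known values \cite{N1,BL} are
\begin{equation}\label{r}
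r(\mathfrak{sl}_m)=\frac{2m^2}{m^2-1},\qquad
r(\mathfrak{sp}_{2m})=\frac{4(m+1)}{2m+1},\qquad
r\le2\ \text{ for all others}.
\end{equation}
So $r>9/4$ only for $\mathfrak{sl}_2$, $\mathfrak{sp}_4$ and $\mathfrak{sp}_6$, where $r=8/3$, $12/5$ and $16/7$. If the algebra has a nontrivial representation of dimension $N$, then
\begin{equation}\label{nr}
n<N^2,\qquad nr\le2N^2 .
\end{equation}
The first inequality holds because the algebra embeds in $\mathfrak{sl}_N$. It gives the second when $r\le2$. For $\mathfrak{sl}_m$ we have $nr=2m^2$ and $N\ge m$, and for $\mathfrak{sp}_{2m}$ we have $nr=4m(m+1)$ and $N\ge2m$.

\subsection{The Goal Quantity}

We consider connected Lie groups $G$ of positive dimension, of two kinds. The first kind are the compact groups. The second are the {\em affine groups} $L\ltimes V$. Here $L$ is semisimple and acts on the real vector space $V$ with discrete kernel, and the action stays irreducible after complexification. The Poincar\'e groups with $d\ge3$ are affine groups.

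In both cases let $\lie=\lie_1\oplus\dots\oplus\lie_k$ be the semisimple part of the Lie algebra, split into simple factors with dimensions $n_i$, Casimirs $C_i$ and ratios $r_i$. Call $F$ {\em admissible} if it is faithful and indecomposable, that is, not a direct sum of two nonzero representations. Put
\begin{equation}\label{Q}
C_{F,i}=\frac{\tr_F C_i}{\dim F},\qquad
Q(G,F)=\left[\frac{e_A^2}{e_F^2}\,\prod_{i=1}^k
\left(\frac{r_i}{C_{F,i}}\right)^{n_i}\right]^{1/\dim G}.
\end{equation}

For compact $G$ an admissible $F$ is irreducible, so the centre has dimension at most one. If there is a central $U(1)$, then $e_F$ is the charge of $F$, and $e_A$ is the least positive charge of a representation that is trivial on $\lie$. In all other cases $e_A^2/e_F^2=1$. In particular each translation direction scores $1$, as in proposal {\em b} of \cite{N1}.

For irreducible $F$, (\ref{Q}) is the formula of \cite{BN,N1}. For reducible $F$ the mean Casimir is the natural reading of $C_F$. The motion of a representation is measured in \cite{N1} by $\tr_F(X^\dagger X)$. Per dimension of $F$, and for $X\in\lie_i$, this is proportional to $C_{F,i}$ whether or not $F$ is irreducible. Indecomposability is needed because otherwise one could raise the score without limit by adding trivial summands.

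\subsection{The Standard Model Group Wins}

Let $G$ be compact, with commutator subgroup $G'$ and connected centre $Z$, and let $A=Z\cap G'$. The charges of representations trivial on $G'$ form a sublattice of index $|A|$ in the lattice of all charges. The score of \cite{N2}, which allows any number of $U(1)$ factors, is therefore
\[
B(G)=\Big[\,|A|^2\prod_i r_i^{\,n_i}\Big]^{1/\dim G}.
\]
Put $\sigma=B(G_{SM})=[36\,(8/3)^3(9/4)^8]^{1/12}\approx2.9578$. That this is the maximum is the conclusion of \cite{BN,N1,N2}, supported there by comparing the leading candidates. We give a proof that covers all groups.

\begin{theorem}\label{gauge}
For compact connected $G$ we have $B(G)\le\sigma$, with equality exactly for the powers of $G_{SM}$. For admissible $F$ we have $Q(G,F)\le\sigma$, with equality exactly when $G=G_{SM}$ and $F$ is the quark doublet $\mathbb C^2\otimes\mathbb C^3$ or its conjugate.
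\end{theorem}

\begin{proof}
To each simply connected simple group, with centre of order $z$, attach the number $z^2(r/\sigma)^n$. For $SU(2)$ and $SU(3)$ these numbers are $g_2\approx2.931$ and $g_3\approx1.009$, and $g_2g_3=\sigma$ by the definition of $\sigma$.

For every other simple group the number is less than $1$. Indeed $r/\sigma<0.82$. For $\mathfrak{sp}_4$ we get at most $4(0.82)^{10}<1$. The remaining groups have $n\ge14$ and $z^2\le n+1$, and then $(n+1)(0.82)^n<1$.

Let $m=\dim Z$. Let the universal cover of $G'$ have $k_2$ factors $SU(2)$ and $k_3$ factors $SU(3)$, and let $Z'$ be the centre of the product of its other factors. As a finite subgroup of an $m$-torus, $A$ has $m$ generators. Their lifts generate a subgroup of $\mathbb Z_2^{k_2}\times\mathbb Z_3^{k_3}\times Z'$. Its intersection with $\mathbb Z_2^{k_2}\times\mathbb Z_3^{k_3}$ again has $m$ generators. Hence
\[
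|A|\le2^{\min(k_2,m)}\,3^{\min(k_3,m)}\,|Z'| .
\]
Since every $r_i<\sigma$, it follows that
\[
(B/\sigma)^{\dim G}=\sigma^{-m}|A|^2\prod_i(r_i/\sigma)^{n_i}
\le\sigma^{-m}g_2^{\min(k_2,m)}g_3^{\min(k_3,m)}\le1 .
\]

Equality requires $k_2=k_3=m$, no other simple factor, and $|A|=6^m$. Then $G$ is obtained by gluing the centre of $(SU(2)\times SU(3))^m$ to the $6$-torsion of $Z$ through a matrix in $GL_m(\mathbb Z_6)$. Every such matrix lifts to $GL_m(\mathbb Z)$, because its determinant is $\pm1$ and $SL_m(\mathbb Z)\to SL_m(\mathbb Z_6)$ is onto. So all gluings differ by an automorphism of $Z$, and $G\cong G_{SM}^m$. Conversely these groups have $B=\sigma$.

If $F$ is admissible, then $m\le1$, $e_A^2/e_F^2=|A|^2$ and $C_{F,i}\ge1$. Thus $Q\le B$. Equality $Q=\sigma$ forces $G=G_{SM}$, and $F$ must be a doublet, a triplet or antitriplet, and of charge $\pm1$. The $\mathbb Z_6$ quotient leaves only $\mathbb C^2\otimes\mathbb C^3$ and its conjugate, and both are faithful.
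\end{proof}

\section{Competition Among Poincar\'e Groups}\label{poincare}

From now on $G$ is affine, with Lie algebra $\g=\lie\ltimes V$. We write
\[
V=V_1\otimes\dots\otimes V_k,\qquad d_i=\dim V_i\ge2,\qquad d=\dim V=\prod_i d_i,
\]
where $V_i$ is an irreducible $\lie_i$-module with Casimir $C_{V,i}\ge1$. We also put $y_i=1/C_{F,i}$.

\subsection{Development of a Second Goal Quantity}

Giving the translations the score $1$ is called ad hoc in \cite{N1}. As a test we also compute a score for them from $F$.

Choose a Hermitian product on $F$ for which a compact form of $\lie$ acts unitarily, and put $|X|^2=\tr_F(X^\dagger X)/\dim F$ on $\g$. The pieces $\lie_1,\dots,\lie_k,V$ are mutually orthogonal, since the trace form is invariant and $V$ acts as zero on every composition factor of $F$. For $Y$ in one of these pieces $I$, take the block of $\operatorname{ad}Y$ that maps $\g$ into $I$. Divide its squared Hilbert--Schmidt norm by $\dim I$, and compare with $|Y|^2$.

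If $X_a$ is an orthonormal basis of $\lie_i$, then $\sum_aX_a^\dagger X_a=n_iC_i/C_{F,i}$, because its mean on $F$ is $n_i$. So the comparison gives the old ratio $r_i/C_{F,i}$ for $I=\lie_i$. For $I=V$ it gives
\begin{equation}\label{tau}
\tau=\frac1d\sum_i n_i\,\frac{C_{V,i}}{C_{F,i}},
\end{equation}
which does not depend on the Hermitian product. Our second goal quantity is
\[
Q'(G,F)=Q(G,F)\,\tau^{\,d/\dim G}.
\]

\subsection{How Many Singlets Can a Representation Contain?}

For a nonempty set $S$ of simple factors put $\lie_S=\bigoplus_{i\in S}\lie_i$, $V_S=\bigotimes_{i\in S}V_i$ and $d_S=\dim V_S$. Define
\[
w_S=d/d_S^2,
\]
with one exception: if $S$ contains all the factors and $V$ has a nonzero invariant symmetric form, put $w_S=2/d$. We write $w_i$ for $w_{\{i\}}$.

\begin{lemma}\label{singlets}
Let $F$ be an indecomposable $\g$-module with $VF\ne0$. Let $F_0$ be its space of $\lie_S$-singlets, and $F_1$ the sum of its $\lie_S$-submodules isomorphic to $V_S$ or $V_S^*$. Then $\dim F_0\le w_S\dim F_1$.
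\end{lemma}

\begin{proof}
Put $K=\{f\in F_0:Vf=0\}$ and $I=F_0\cap VF$. Both are $\lie$-stable, and we claim that $K\subset I$. Otherwise $K$ contains a nonzero $\lie$-submodule $W$ with $W\cap VF=0$. Choose an $\lie$-stable complement of $W$ that contains $VF$. Then $W$ and this complement are both nonzero $\g$-submodules, which contradicts indecomposability. Therefore, with the codimension taken in $F_0$,
\begin{equation}\label{KI}
\dim F_0\le\codim K+\dim I .
\end{equation}

Write $V=V_S\otimes U$, and let $u_1,\dots,u_h$ be a basis of $U$, so that $h=d/d_S$. Let $V_S\otimes N_+$ and $V_S^*\otimes N_-$ be the isotypic components of $F$ of types $V_S$ and $V_S^*$. By Schur's lemma there are linear maps $a_\alpha:F_0\to N_+$ and $b_\alpha:N_-\to F_0$ such that
\[
(v\otimes u_\alpha)f=v\otimes a_\alpha f\quad(f\in F_0),\qquad
\big[(v\otimes u_\alpha)(\xi\otimes z)\big]_0=\xi(v)\,b_\alpha z .
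\]
Here $[\ ]_0$ is the component in $F_0$. No other isotypic component is mapped by $V$ to anything with a component in $F_0$. Thus $K=\bigcap\ker a_\alpha$ and $I=\sum\im b_\alpha$.

If $V_S$ is not self-dual, the right side of (\ref{KI}) is at most $h(\dim N_++\dim N_-)=w_S\dim F_1$, and we are done.

Let $V_S$ be self-dual, through a form of symmetry $\epsilon=\pm1$. Then $N_+=N_-=N$ and $\dim F_1=d_S\dim N$. Apply two translations to $f\in F_0$ and take the component in $F_0$. Since they commute,
\begin{equation}\label{commute}
b_\alpha a_\beta=\epsilon\,b_\beta a_\alpha .
\end{equation}
If $h=1$, the right side of (\ref{KI}) is $\operatorname{rank}a_1+\operatorname{rank}b_1\le2\dim N$. For $\epsilon=-1$ we have $b_1a_1=0$, which improves this to $\dim N$. These are the claimed bounds.

For $h\ge2$ and $J\subset\{1,\dots,h\}$ put
\[
\rho(J)=\codim\bigcap_{\alpha\in J}\ker a_\alpha+\dim\sum_{\alpha\in J}\im b_\alpha .
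\]
By (\ref{commute}) the maps $f\mapsto(a_\alpha f,a_\beta f)$ and $(z,z')\mapsto b_\alpha z'-\epsilon b_\beta z$ compose to zero. So their ranks add up to at most $2\dim N$, which says that $\rho(\{\alpha,\beta\})\le2\dim N$.

Let $s_\alpha=\rho(\{1,\dots,\alpha\})-\rho(\{1,\dots,\alpha-1\})$. Adding an index to a larger set raises $\rho$ by no more than adding it to a smaller one. Hence $s_\alpha+s_\beta\le\rho(\{\alpha,\beta\})\le2\dim N$ for $\alpha<\beta$. Summing over all pairs gives
\[
\codim K+\dim I=\sum_\alpha s_\alpha\le h\dim N=w_S\dim F_1 .\qedhere
\]
\end{proof}

Let $F_2$ be the sum of the remaining $\lie_S$-isotypic components. The operator $\sum_{i\in S}C_i$ is at least $\sum_{i\in S}C_{V,i}$ on $F_1$, and at least $1$ on $F_2$. The lemma gives $\dim F\le(1+w_S)\dim F_1+\dim F_2$. Therefore
\begin{equation}\label{mean}
\sum_{i\in S}C_{F,i}\ \ge\ \min\Big(1,\ \frac{\sum_{i\in S}C_{V,i}}{1+w_S}\Big).
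\end{equation}
Using $C_{V,i}\ge1$ we get, in particular,
\begin{equation}\label{y}
y_i\le1+w_i,\qquad \min_{i\in S}y_i\le\max\big(|S|,\,1+w_S\big).
\end{equation}

\subsection{Calculation of the Goal Quantities}

Let $Q_d$ and $Q'_d$ be the largest values of $Q$ and $Q'$ over the $d$-dimensional Poincar\'e groups, in any signature and global form, and over all admissible $F$.

\begin{theorem}\label{table}
For $d\ge3$ we have $Q_d=x_d^{(d-1)/(d+1)}$ and $Q_d'=Q_d\,\tau_d^{2/(d+1)}$. Here $x_4=16/3$ and $\tau_4=3$, while for $d\ne4$
\[
x_d=\frac{2(d-2)\max(8,d+2)}{d(d-1)},\qquad
\tau_d=\frac{(d-1)\max(8,d+2)}{2d}.
\]
For every $d\ne4$,
\[
Q_d<2\qquad\text{and}\qquad Q'_d\le8/3<Q_4<Q'_4 .
\]
\end{theorem}

\begin{proof}
Both scores decrease with each $C_{F,i}$, so we minimize the mean Casimirs.

For $d=4$ we have $\lie=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $V\cong\operatorname{Hom}(S_+,S_-)$, where $S_\pm$ are the Weyl spinors. Here $w_i=1$, so $C_{F,i}\ge1/2$ by (\ref{y}). Both bounds are attained by the {\em twistor} representation $S_+\oplus S_-$, in which translations map $S_+$ to $S_-$ and kill $S_-$. It is indecomposable, and it is faithful for the spin cover of the Poincar\'e group. This gives $x_4$ and $\tau_4$.

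For $d\ne4$ the algebra $\lie=\mathfrak{so}_d$ is simple and $w=2/d$. Change to units in which the adjoint, vector and spinor Casimirs are $2(d-2)$, $d-1$ and $d(d-1)/8$. The least nonzero Casimir is the smaller of the last two. So (\ref{mean}) becomes
\[
C_F\ge\frac{d(d-1)}{\max(8,d+2)} .
\]
To attain this, embed $\g$ in the conformal algebra $\mathfrak{so}_{d+2}$. A spinor of $\mathfrak{so}_{d+2}$ (chiral if $d$ is even) restricts to two $\mathfrak{so}_d$ spinors linked by the translations. It is indecomposable and has $C_F=d(d-1)/8$. The vector restricts to $1\oplus V\oplus1$ and has $C_F=d(d-1)/(d+2)$. It is indecomposable because the translations act nilpotently and their common kernel is a line. Each of the two is faithful for some global form. This gives $x_d$ and $\tau_d$.

The inequalities for $d=3,5$ can be read from the table below. For $d\ge6$,
\[
(d-1)\ln\frac{x_d}2\le(d-1)\Big(\frac{x_d}2-1\Big)=\frac{d-4}{d}<2\ln2 ,
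\]
which says that $Q_d<2$. Also $x_d\le15/7$, since this is equivalent to $(d-7)(d-8)\ge0$, and $\tau_d\le m:=(d+1)/2$. Using $\ln t\le t/e$ we find
\[
Q'_d\le\frac{15}{7}\Big(\frac{7m}{15}\Big)^{1/m}\le\frac{15}7\,e^{7/(15e)}<2.55 .\qedhere
\]
\end{proof}

\begin{center}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$d$ & A best $F$ & $x_d$ & $\tau_d$ & $Q_d$ & $Q'_d$\\
\hline
3 & conformal spinor & $8/3$ & $8/3$ & 1.633 & 2.667\\
\bf 4 & \bf twistor & $\mathbf{16/3}$ & $\mathbf 3$ & \bf 2.730 & \bf 4.237\\
5 & conformal spinor & $12/5$ & $16/5$ & 1.793 & 2.642\\
6 & conformal spinor or vector & $32/15$ & $10/3$ & 1.718 & 2.423\\
7 & conformal vector & $15/7$ & $27/7$ & 1.771 & 2.482\\
10 & conformal vector & $32/15$ & $27/5$ & 1.859 & 2.526\\
$\to\infty$ & conformal vector & $\to2$ & $\sim d/2$ & $\to2$ & $\to2$\\
\hline
\end{tabular}
\end{center}

The case $d=2$ lies outside our definition, because its rotation group is Abelian. As in \cite{N1} we may treat it formally, in Euclidean signature, with squared charges in place of Casimirs. Let $P_\pm$ have charge $\pm1$. The charges in an indecomposable $F$ lie in $a+\mathbb Z$, and up to a sign we may take $0\le a\le1/2$. Write $F^{(c)}$ for the subspace of charge $c$. The maps
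\[
F^{(a)}\xrightarrow{(P_+,\,P_-)}F^{(a+1)}\oplus F^{(a-1)}\xrightarrow{(P_-,\,-P_+)}F^{(a)}
\]
compose to zero. The argument for (\ref{KI}) then gives $\dim F^{(a)}\le\dim F^{(a+1)}+\dim F^{(a-1)}$. So the mean squared charge is at least $(a^2+(1-a)^2)/2\ge1/4$. Hence $x_2\le4$ and $\tau_2\le2$, which give $Q_2<1.59$ and $Q'_2<2.52$.

\subsection{Discussion of the Table}

Dimension four wins even if it is scored by $Q$ while all its rivals are scored by the more generous $Q'$. No assumption about spinors has been made.

For $d=3,5,6$ the values $Q_d$ are those of Nielsen's proposal {\em b}. At $d=4$ the faithful representation does better than his estimate. The reason is that $\mathfrak{so}_4$ is not simple, and each of its two factors moves only half of a twistor. For the Lorentz group alone $S_+\oplus S_-$ would be a direct sum, and so not admissible. The translations tie the two halves together.

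\section{Competition Among All Affine Groups}\label{all}

We now drop the assumption that $L$ preserves a quadratic form. The competitors include $SL(n)\ltimes\mathbb R^n$, the symplectic and exceptional geometries, and all irreducible tensor products, with any number of factors and any highest weights.

\begin{theorem}\label{affine}
For every affine group $G$ and every admissible $F$,
\[
Q(G,F)\le q:=(16/3)^{3/5}.
\]
Equality holds exactly when $\g=\mathfrak{so}_4\ltimes\mathbb C^4$ and $F$ is the twistor representation or its dual.
\end{theorem}

\begin{proof}
Put $\psi_i=n_i\ln(r_iy_i/q)$. Since $\dim G=d+\sum n_i$, the inequality to be proved is
\begin{equation}\label{goal}
\sum_i\psi_i\le d\ln q,\qquad \ln q=1.00438\ldots
\end{equation}
From $\ln y\le\ln2+y/2-1$ and (\ref{y}) we get
\begin{equation}\label{tangent}
\psi_i\le\delta_i+\tfrac12n_iw_i,\qquad
\delta_i=n_i\Big(\ln\frac{2r_i}{q}-\frac12\Big).
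\end{equation}
Because $\ln(9/2)=1.50407\ldots<\ln q+1/2$, we have $\delta_i<0$ when $r_i\le9/4$. In the three remaining cases,
\[
\delta(\mathfrak{sl}_2)=2\ln q-\tfrac32\approx0.509,\qquad
\delta(\mathfrak{sp}_4)\approx0.642,\qquad
\delta(\mathfrak{sp}_6)\approx0.324 .
\]

\medskip\noindent{\bf One simple factor.}
If $V$ is orthogonal, then $n_1\le d(d-1)/2$ and $w_1=2/d$. Otherwise $n_1<d^2$ and $w_1=1/d$. In both cases $n_1w_1<d$. So $\psi_1<0.65+d/2<d$, and (\ref{goal}) holds strictly.

\medskip\noindent{\bf Two simple factors.}
We show that whenever $k\ge2$, every factor satisfies
\begin{equation}\label{half}
\psi_i\le\tfrac12d\ln q .
\end{equation}
Here $w_i=d/d_i^2$, and we use (\ref{tangent}).
\begin{itemize}
\item If $r_i\le9/4$, then $\psi_i<d/2$ by (\ref{nr}).
\item For $\mathfrak{sp}_4$ and $\mathfrak{sp}_6$ we have $n_i/d_i^2\le5/8$ and $d\ge8$. So $\psi_i<0.65+5d/16<d/2$.
\item For $\mathfrak{sl}_2$ we have $n_i/d_i^2\le3/4$ and $d\ge4$. So
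\[
\psi_i\le2\ln q-\tfrac32+\tfrac38d
=\tfrac12d\ln q-(d-4)\big(\tfrac12\ln q-\tfrac38\big)\le\tfrac12d\ln q .
\]
\end{itemize}
For $k=2$ this proves (\ref{goal}). Equality requires $\lie=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, $d=4$ and $y_1=y_2=2$.

\medskip\noindent{\bf Three or more simple factors.}
Put $t_i=d_i^2/d$. By $\ln t\le t/e$ and (\ref{nr}),
\begin{equation}\label{linear}
\psi_i\le\frac{n_ir_iy_i}{eq}\le\frac{2}{eq}\,d\,t_iy_i<0.27\,d\,t_iy_i .
\end{equation}
Take any collection of factors and number them so that $y_1\ge y_2\ge\cdots$. Apply (\ref{y}) to the sets $\{1\}$, $\{1,j\}$ and $\{1,\dots,j\}$, and use $d_i\ge2$. This gives
\begin{equation}\label{three}
t_1y_1\le1+t_1,\qquad
t_jy_j\le\max\big(2t_j,\,t_j+\tfrac14\big)\quad(j\ge2),\qquad
t_jy_j\le jt_j+4^{1-j},
\end{equation}
where the last inequality is used only for $j<k$.

Let $\ell$ be a factor with the largest $d_i$. Put $u=t_\ell$ and $t=\max_{i\ne\ell}t_i$. The other $k-2$ factors contribute at least $2^{k-2}$ to $d$, so
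\begin{equation}\label{tu}
t\le\min\big(u,\,4^{2-k}/u\big)\le2^{2-k}.
\end{equation}
Applying (\ref{three}) to the factors other than $\ell$ gives
\begin{equation}\label{R}
R:=\sum_{i\ne\ell}t_iy_i\le
\begin{cases}
1+t+\max(2t,\,t+\frac14),&k=3,\\[2pt]
\frac32+3t,&k=4,\\[2pt]
\frac43+\binom k2t,&k\ge5 .
\end{cases}
\end{equation}

{\em Suppose first that $u\ge8/9$.} Then $t\le\frac98\,4^{2-k}$. The three bounds in (\ref{R}) are at most $59/32$, $1.72$ and $1.51$, so $R<1.85$. By (\ref{linear}) the factors other than $\ell$ contribute less than $0.27\cdot1.85\,d<d/2$. Adding (\ref{half}) for the factor $\ell$ proves (\ref{goal}) strictly.

{\em Suppose now that $u<8/9$.} It is enough to show that $T:=\sum_it_iy_i\le3.71$, because $0.27\cdot3.71<\ln q$.

For $k\ge4$ we use $T\le1+u+R$, with (\ref{R}) and the first bound in (\ref{tu}). The resulting function of $u$ increases up to $u=2^{2-k}$ and is convex beyond it. So its maximum is at $u=2^{2-k}$ or at $u=8/9$. For $k=4$ the two values are $3.5$ and less than $3.6$. For $k\ge5$ they are
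\[
\tfrac73+\Big(1+\tbinom k2\Big)2^{2-k}\le\tfrac73+\tfrac{11}8<3.71,
\qquad
\tfrac73+\tfrac89+\tfrac98\tbinom k2\,4^{2-k}<3.4 .
\]

For $k=3$ we apply the first two inequalities of (\ref{three}) to all three factors. If $u\le1/2$, then $T\le\frac32+1+1=3.5$. If $1/2<u<8/9$, put $t'=1/(4u)$, so that $t\le t'$ and $1/4<t'<u$. Then $T\le1+u+4t'$ if $\ell$ comes first in the numbering, and $T\le1+2u+3t'$ otherwise. In both cases
\[
T\le1+2u+\frac3{4u}<3.63 ,
\]
by convexity and the values at $u=1/2$ and $u=8/9$. So (\ref{goal}) is strict for all $k\ge3$.

\medskip\noindent{\bf The winning representation.}
Let $\g=\mathfrak{so}_4\ltimes\mathbb C^4$ and $C_{F,1}=C_{F,2}=1/2$. For $S=\{i\}$ we have
\[
\tr_FC_i\ge\dim F_1+\dim F_2,\qquad \dim F\le2\dim F_1+\dim F_2 .
\]
So $F_2=0$, and only spins $0$ and $1/2$ occur for each $\mathfrak{sl}_2$. The possible constituents of $F$ are thus $1$, $V$, $S_+$ and $S_-$.

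Translations do not connect the first two with the last two, so only one of these pairs occurs. For the pair $1,V$, Lemma~\ref{singlets} with $S=\{1,2\}$ gives $C_{F,i}\ge2/3$, which is excluded. Hence $F=(S_+\otimes N_+)\oplus(S_-\otimes N_-)$.

The translations act as $\sigma_\mu\otimes a+\bar\sigma_\mu\otimes b$. Here $\sigma_\mu,\bar\sigma_\mu$ are the Weyl blocks of the Dirac matrices, $a:N_+\to N_-$ and $b:N_-\to N_+$. They commute only if $ab=0$ and $ba=0$. Choose splittings
\[
N_+=Y_+\oplus\im b\oplus X_+,\qquad N_-=Y_-\oplus\im a\oplus X_-,
\]
with $\ker a=\im b\oplus X_+$ and $\ker b=\im a\oplus X_-$. They exhibit $F$ as a direct sum of twistors (from $Y_+$ and $\im a$), dual twistors (from $Y_-$ and $\im b$), and spinors killed by $V$. Since $F$ is admissible, it is a single twistor or dual twistor. Both score $q$, by the computation in Theorem~\ref{table}.
\end{proof}

The race is closer here than among the Poincar\'e groups. The nine-dimensional geometry $(SL_3\times SL_3)\ltimes\operatorname{Hom}(\mathbb R^3,\mathbb R^3)$, acting on $\mathbb C^3\oplus\mathbb C^3$, scores $(9/2)^{16/25}\approx2.619$.

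The irreducibility of $V$ cannot be dropped. Take $L=SL_2^{\,k}$ with doublets $S_1,\dots,S_k$. Let $V$ be the sum of the spaces $\operatorname{Hom}(S_i,S_j)$ with $i$ odd and $|i-j|=1$. Then $F=\bigoplus S_i$ is faithful and indecomposable, and its score $(8k/3)^{3k/(7k-4)}$ is unbounded in $k$.

\section{Conclusion}\label{conclusion}

The single function (\ref{Q}), evaluated on faithful indecomposable representations, has been maximized exactly on two classes of groups.
\begin{itemize}
\item Among compact groups it selects $S(U(2)\times U(3))$ and the quark doublet.
\item Among affine groups it selects four dimensions, an invariant quadratic form and the twistor.
\end{itemize}

The result has limits. The score sees only the complexified algebra, so the signatures $(4,0)$, $(3,1)$ and $(2,2)$ tie. For the second score $Q'$ we have proved that $d=4$ wins among Poincar\'e groups, but not among all affine groups.

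We have also kept the convention of \cite{BN,N1} that each simple factor is compared with its own adjoint, and this convention matters. If the Lorentz Casimir were averaged over the whole Poincar\'e algebra, its ratio to the spinor Casimir would be $16(d-1)/(d(d+1))$, which is larger for $d=3$ than for $d=4$. The theorems concern the function (\ref{Q}). They supply no dynamical reason why Nature should maximize it.

\section*{Appendix, Earlier Works}

\subsection*{Why the Standard Model Group}

Nielsen and Brene \cite{NB} characterized $G_{SM}$ by its scarcity of automorphisms. The Casimir game and its $U(1)$ factor are due to Bennett and Nielsen \cite{BN}. Nielsen \cite{N2,N3} developed the game into a principle of small representations, and the lattice form of the Abelian factor used in $B(G)$ is from \cite{N2}. The least Casimirs of the simple algebras are also derived in \cite{BL}.

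\subsection*{Why Four Dimensions}

The arguments of Ehrenfest \cite{Eh} and Tegmark \cite{Te} rest on the stability of orbits and the predictivity of field equations, and they assume a metric. The closest works to ours are \cite{N1,N2}. The idea of letting Poincar\'e groups compete, the weighting by dimensions and the score $1$ for translations all come from there.

Twistors are due to Penrose \cite{Pe}. Paneitz \cite{Pa} classified the representations of the Poincar\'e group up to dimension eight, and Jakobsen \cite{Ja} studied larger indecomposable ones. The description of a representation of $\lie\ltimes V$ by linear maps between multiplicity spaces, subject to commutation relations, is standard; see \cite{Mak}. The summation over pairs in Lemma~\ref{singlets} is the usual proof of Shearer's inequality, applied to dimensions. To our knowledge Lemma~\ref{singlets} and Theorems~\ref{table} and~\ref{affine} are new.

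\begin{thebibliography}{99}
\bibitem{BN} H.~B. Nielsen and D. Bennett, {\em Seeking a game in which the standard model group shall win}, arXiv:1306.2668.
\bibitem{N1} H.~B. Nielsen, {\em Dimension four wins the same game as the Standard Model group}, arXiv:1304.6051.
\bibitem{N2} H.~B. Nielsen, {\em Small representation principle}, arXiv:1403.1407.
\bibitem{Mak} I. Makedonskyi, {\em On wild Lie algebras}, arXiv:1202.1401.
\bibitem{BL} A.~D. Bond and D.~F. Litim, {\em Theorems for asymptotic safety of gauge theories}, arXiv:1608.00519.
\bibitem{NB} H.~B. Nielsen and N. Brene, {\em What is special about the group of the standard model?}, Phys. Lett. B 223 (1989) 399.
\bibitem{N3} H.~B. Nielsen, PoS CORFU2014 (2015) 045.
\bibitem{Eh} P. Ehrenfest, Proc. Amsterdam Acad. 20 (1917) 200.
\bibitem{Te} M. Tegmark, {\em On the dimensionality of spacetime}, Class. Quantum Grav. 14 (1997) L69.
\bibitem{Pe} R. Penrose, {\em Twistor algebra}, J. Math. Phys. 8 (1967) 345.
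\bibitem{Pa} S.~M. Paneitz, {\em All linear representations of the Poincar\'e group up to dimension 8}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 40 (1984) 35.
\bibitem{Ja} H.~P. Jakobsen, {\em Indecomposable finite-dimensional representations of a class of Lie algebras and Lie superalgebras}, arXiv:1210.1958.
\end{thebibliography}

\end{document}
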